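\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithmic}
\usepackage{algorithm}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}

\begin{document}

\title{Routing and Stability in Three Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many rounds of updates does a protocol like the Border Gateway Protocol need in order to deliver every packet?
Laekhanukit, Vetta and Wilfong studied this question for next-hop preferences, in a model where a scheduler activates each of the $n$ nodes once per round and routes are verified between rounds.
For nodes that reject routes through themselves, they gave a schedule that routes every packet in $n/3$ rounds and reaches an equilibrium in $n$ rounds.
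We show that {\em three} rounds suffice for both tasks, in every network and from every initial routing graph.
The first round may even be chosen by an adversary.
We also construct a network in which neither task can be completed in two rounds, so both bounds are optimal.
For nodes that accept all routes, we show that the optimal number of rounds for routing is again three, where four was known.
Finally, we show that no constant bound survives the removal of the scheduler or of route-verification.
Under random activation orders the worst-case expected routing time is $2^{\Theta(n\log n)}$, which answers a question of Laekhanukit, Vetta and Wilfong in the negative.
Without verification, every schedule may need $\Omega(\log n)$ rounds to deliver a single packet.
\end{abstract}

\section{Introduction}

An instance of the {\em Stable Paths Problem}~\cite{GSW02} is a directed network in which each node ranks its routes to a common sink.
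A solution is a routing tree in which no node is offered a better route by a neighbour.
The Border Gateway Protocol (BGP) searches for such a tree by local updates, and traffic keeps moving during the search.
Laekhanukit, Vetta and Wilfong~\cite{LVW} introduced a model that follows both the updates (the {\em control plane}) and the traffic (the {\em forwarding plane}).
Time is divided into rounds, and every node must update exactly once in each round.

Their principal case is the one in which a node ranks routes by their first hop and, as in BGP's loop-detection, rejects routes through itself.
They proved that the updates can then be ordered so that all packets are delivered in $n/3$ rounds and the network is stable after $n$ rounds.
We know of no later improvement of either bound.
Two features of the problem guide our work.

\begin{enumerate}[(1)]
\item The obstacle to fast convergence is out-of-date information.
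A node may copy a route from a neighbour that changes its own route later in the round.
It then advertises a route that no longer exists, and it cannot correct this before the round ends.
The schedule of~\cite{LVW} controls the damage by maintaining a set of nodes whose choices it can dictate.
This set is only guaranteed to gain a few nodes per round, which is the source of the linear bounds.

\item A node that is cut off from the sink at the end of a round advertises nothing at the start of the next.
So disconnected nodes are the easiest ones to schedule, and it can pay to disconnect nodes {\em on purpose}.
\end{enumerate}

Our schedule exploits the second point.
Whenever some nodes want to follow one another around a cycle, we activate them in an order that defeats loop-detection and cuts all of them off.
The rest of the network can be stabilised in the same round, and one further round brings the disconnected nodes back.
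Loop-detection cannot be defeated on a cycle of length two, but one preliminary round, in any order, eliminates those cycles.
This gives three rounds in total, and we prove that three are necessary.
Other related work is discussed in the Appendix.

\section{The Model and Results}

We use the model of~\cite{LVW}.
A network is a loopless directed graph $G=(V,A)$ on $n$ nodes with a {\em sink} $r$.
The sink has no outgoing arc and is reachable from every node.
Each node $v\neq r$ has a strict ranking of its out-neighbours and a {\em filtering list} $\calD(v)\subseteq V$.
It also stores a {\em routing path} $\calP(v)$, the route to $r$ that it believes it has.
The sink always stores the one-node path $r$.
A node is {\em clear} if its routing path is non-empty, and {\em opaque} otherwise.

An out-neighbour $w$ is {\em valid} for $v$ if $w$ is clear and $\calP(w)$ avoids $\calD(v)$.
When $v$ is {\em activated}, it chooses its best valid out-neighbour $w$ as its next hop and sets $\calP(v):=v\calP(w)$.
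If it has no valid choice, then it becomes opaque and has no next hop.
The arcs from the nodes to their next hops form the {\em routing graph}.
The nodes that reach $r$ in this graph form a tree, the {\em sink-component}.
All our trees are directed towards $r$.

The protocol starts from an arbitrary routing graph.
Each node has a packet, and stores its path to $r$ in that graph, or the empty path if there is none.
A {\em round} has three steps.
\begin{enumerate}[1.]
\item {\bf Control Plane.} The nodes of $V-\{r\}$ are activated one at a time, in an order supplied by a {\em scheduler}.
\item {\bf Forwarding Plane.} Each packet follows the routing graph for $n$ hops, stopping early at a node with no next hop. It is {\em routed} if it reaches $r$.
\item {\bf Route-Verification.} Each routing path is reset to the true path to $r$ in the routing graph. Nodes outside the sink-component become opaque.
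\end{enumerate}
The network is at {\em equilibrium} if no activation would change any routing path.
We consider the two classes of filtering lists for which positive results are given in~\cite{LVW}, and we keep their names.
\begin{itemize}
\item {\tt Not-Me.} $\calD(v)=\{v\}$ for every $v$.
\item {\tt Anything-Goes.} $\calD(v)=\emptyset$ for every $v$. Here a routing path may repeat nodes, and there may be no equilibrium.
\end{itemize}

\subsection{Our Results.}

Our main theorem replaces both the $n$ and the $n/3$ of \cite[Theorem~3]{LVW} by the optimal constant. It is proved in Section~\ref{sec:notme}.

\begin{theorem}\label{thm:notme}
In every Not-Me network, from every initial routing graph, there is a schedule that routes every packet and reaches an equilibrium in three rounds.
The order of the first round is arbitrary, and the other two orders can be computed in polynomial time.
Conversely, for every $n\ge 87$ there is an instance in which no schedule routes every packet, or reaches an equilibrium, within two rounds.
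\end{theorem}

For empty filtering lists, \cite[Theorem~4]{LVW} gives four rounds. We find the exact value in Section~\ref{sec:any}.

\begin{theorem}\label{thm:any}
In every Anything-Goes network, from every initial routing graph, there is a schedule, computable in polynomial time, that routes every packet in three rounds.
For every $n\ge5$ there is an instance in which two rounds do not suffice.
\end{theorem}

Neither schedule depends on where the packets are.
Both rely on two features of the model, the choice of activation orders and the verification step.
Section~\ref{sec:limits} shows that neither feature can be dropped.
First, it is asked in~\cite{LVW} whether random orders route the packets quickly with high probability.
They do not.

\begin{theorem}\label{thm:random}
Suppose the activation orders are independent and uniformly random.
For each of the two classes, the worst case over $n$-node instances of the expected number of rounds until every packet is routed is $2^{\Theta(n\log n)}$.
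\end{theorem}

\begin{theorem}\label{thm:nover}
Suppose route-verification is omitted.
For every $k\geq1$ there is a Not-Me instance on $2^k+1$ nodes in which no schedule routes any packet before round $k$.
\end{theorem}

Theorem~\ref{thm:nover} rules out a constant bound without verification.
We do not settle whether an equilibrium can always be reached eventually in that setting.

\section{Settling a Network in One Round.}\label{sec:settle}

Both upper bounds use one procedure, which produces the activation order for a single round.
It splits the network in two, cuts one part off from the sink, and builds a stable tree on the other.

Let $T_t$ be the sink-component, and $\calP_t(v)$ the routing path of $v$, at the start of round $t$.
We write $\calP(v)$ for the current routing path.
During a round, a node other than $r$ is {\em waiting} until it is activated, and {\em spent} afterwards.
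The sink is neither.

\begin{lemma}\label{lem:basic}
The following hold throughout the control plane step of round $t$, whatever the order.
\begin{enumerate}[(a)]
\item In a Not-Me network every routing path is simple. If a routing path contains a waiting node $v$, then $v\in T_t$ and the path ends with $\calP_t(v)$.
\item In either class, the nodes of $T_t$ remain clear. While $v\in T_t$ is waiting, every out-neighbour that is an ancestor of $v$ in $T_t$ is valid for $v$. In particular, $v$ chooses its parent in $T_t$ or a node that it prefers to this parent.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) holds at the start of the round.
Activating $u$ puts $u$ in front of an existing path that avoids $u$, and $u$ is then no longer waiting.
So (a) is preserved.

For (b), suppose that all nodes of $T_t$ have been clear so far, and let the out-neighbour $w$ be an ancestor of a waiting node $v$.
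In an Anything-Goes network, $w$ is valid because it is clear.
In a Not-Me network, if $\calP(w)$ contained $v$, then it would start at $w$ and end with $\calP_t(v)$.
It would visit $w$ twice, contrary to (a).
So every waiting node of $T_t$ has a valid choice, and the next activation leaves all of $T_t$ clear.
\end{proof}

We need two definitions.
A tree $S$ is {\em internally stable} if, whenever a node $v$ of $S$ prefers another node $w$ of $S$ to its parent, $w$ is a descendant of $v$.
Two nodes of a tree are {\em rivals} if each prefers the other to its own parent.

The procedure Settle is given as Procedure~\ref{proc:settle}.
In it, validity always refers to the current routing paths.
For the rest of this section we assume that
\begin{equation}\label{eq:hyp}
\text{the network is Anything-Goes, or it is Not-Me and $T_t$ has no rivals.}
\end{equation}

\begin{algorithm}[ht]
\caption{Settle (for round $t$)}\label{proc:settle}
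\begin{algorithmic}[1]
\STATE {\bf Cutting phase.} Apply the following rules until neither applies.\\
(R1) If the best valid choice of a waiting node $v$ is spent, activate $v$.\\
(R2) If $v_1,\dots,v_k$ are distinct waiting nodes and the best valid choice of each $v_i$ is $v_{i+1}$ (indices modulo $k$), rotate the indices so that $v_2$ has least depth in $T_t$ among them. Then activate $v_1,v_2,\dots,v_k$ in this order.
\STATE {\bf Building phase.} Let $U$ consist of $r$ and the waiting nodes. For $v\in U-\{r\}$, let $f(v)$ be the best valid choice of $v$. If there is none, let $f(v)$ be the node after $v$ on a shortest $v,r$-path in $G$.
\STATE Let $S$ be the tree on $U$ with the arcs $(v,f(v))$.
\STATE While some $v\in U-\{r\}$ prefers a non-descendant $w\in U$ to its parent in $S$, make $w$ the parent of $v$ in $S$.
\STATE Activate the nodes of $U-\{r\}$ in order of increasing depth in $S$.
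\end{algorithmic}
\end{algorithm}

The nodes in (R2) are clear and waiting, so they do lie in $T_t$.
Steps 2--4 are computations by the scheduler and activate no node.

\begin{lemma}[Cutting Lemma]\label{lem:cut}
Every node activated in the cutting phase has a valid choice, and chooses a node that is also activated in the cutting phase.
\end{lemma}

\begin{proof}
This is immediate for (R1), so consider an application of (R2).
The node $v_1$ chooses $v_2$ and obtains the path $v_1\calP_t(v_2)$.
We claim that $v_1$ is still valid for $v_k$.
In an Anything-Goes network this holds because $v_1$ is clear.

In a Not-Me network, we first show that $k\geq3$.
Suppose $k=2$.
Before the rule is applied, $v_1$ and $v_2$ are valid for each other, so neither is the parent of the other in $T_t$.
Their parents are valid by Lemma~\ref{lem:basic}(b).
Hence each prefers the other to its parent, which contradicts~\eqref{eq:hyp}.
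Thus $v_k\notin\{v_1,v_2\}$.
By the choice of $v_2$, the node $v_k$ is not an ancestor of $v_2$ either.
So $v_1\calP_t(v_2)$ avoids $v_k$, and the claim holds.

For $i<k$, the node $v_{i+1}$ is still waiting when $v_i$ is activated.
Therefore every $v_i$ finds $v_{i+1}$ valid.
If $v_i$ makes a better choice, then that choice has become valid since the application of the rule began.
It must then be one of $v_1,\dots,v_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:tree}
The arcs $(v,f(v))$ form a tree on $U$ with root $r$.
\end{lemma}

\begin{proof}
Let $v\in U-\{r\}$.
If $v$ has a valid choice, then $f(v)\in U$ because (R1) does not apply.
Moreover $f(v)$ is clear, so it is either $r$ or a waiting node of $T_t$.
In the latter case it has a valid choice too, by Lemma~\ref{lem:basic}(b).

If $v$ has no valid choice, then $v\notin T_t$.
In a Not-Me network it therefore lies on no routing path, by Lemma~\ref{lem:basic}(a).
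So, in either class, all out-neighbours of $v$ are opaque.
Spent nodes are clear by Lemma~\ref{lem:cut}, and hence $f(v)\in U$ again.

Suppose the arcs contain a cycle.
It cannot consist only of arcs that decrease the distance to $r$, so one of its nodes has a valid choice.
By the first paragraph, all of its nodes do.
But then (R2) still applies, a contradiction.
\end{proof}

\begin{lemma}[Building Lemma]\label{lem:build}
Settle runs in polynomial time and activates each node of $V-\{r\}$ once.
At the end of the round the sink-component is exactly $S$, and $S$ is internally stable.
In an Anything-Goes network, moreover, no node of $S$ prefers a node outside $S$ to its parent.
\end{lemma}

\begin{proof}
Each change in Step 4 keeps $S$ a tree and gives one node a strictly better parent.
So there are at most $|A|$ changes.
The final tree is internally stable, and each $v$ ranks its parent at least as high as $f(v)$.

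We show by induction that in Step 5 each node $v$ chooses its parent $p$ in $S$ and stores its path in $S$.
When $v$ is activated, $p$ already stores its own path in $S$, so $p$ is valid.
Let $w$ be a node that $v$ prefers to $p$.
Then $v$ prefers $w$ to $f(v)$, so $w$ was not valid for $v$ in Step 2.
By internal stability, $w$ is outside $U$ or is a descendant of $v$ in $S$.
In both cases $w$ has not been activated since Step 2, so it is still not valid.
Thus $v$ chooses $p$.

By Lemma~\ref{lem:cut}, no arc of the routing graph leaves $V-U$.
Hence the sink-component is $S$.
Finally, all nodes of $V-U$ are clear in Step 2.
In an Anything-Goes network, $v$ therefore prefers $f(v)$ to each of its out-neighbours in $V-U$.
\end{proof}

\section{Empty Filtering Lists: Anything-Goes.}\label{sec:any}

The schedule of~\cite{LVW} gathers the packets inside an earlier sink-component and then reconnects that component.
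Our upper bound is a small sharpening of this plan: the component built in the first round can already be used.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Run Settle in round 1, and let $S$ be the resulting tree, with node set $U$.
By Lemma~\ref{lem:build},
\begin{equation}\label{eq:desc}
\text{every node that $v\in U-\{r\}$ prefers to its parent is a descendant of $v$ in $S$.}
\end{equation}

In round 2, activate the nodes of $U-\{r\}$ in any order, and then the other nodes in order of increasing distance to $r$ in $G$.
By~\eqref{eq:desc}, the first choice of each node of $U-\{r\}$ lies in $U$.
It is therefore clear, and is chosen.
Every node outside $U$ has a clear out-neighbour when it is activated, and it chooses a node of $U$ or a node activated earlier.
So every packet enters $U$ within $n$ hops and stays there.

Suppose that the parent of $v$ in $S$ is not its first choice.
By~\eqref{eq:desc}, no first-choice arc leaves the subtree of $S$ rooted at $v$.
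So this whole subtree is opaque at the start of round 3.

In round 3, activate $U-\{r\}$ in order of increasing depth in $S$, and then the remaining nodes.
Each $v\in U-\{r\}$ finds its parent clear, while every node that it prefers is waiting and opaque.
Thus $S$ is rebuilt, and every packet is routed.

For the lower bound, take the nodes $a,b,c,d,r$ with the following preference lists, best first:
\[
a:\ b,c,r\qquad\quad b:\ a\qquad\quad c:\ d,r\qquad\quad d:\ c,r.
\]
The initial routing graph has the arcs $(b,a)$ and $(a,r)$.
In round 1, $a$ and $b$ choose each other, so their packets are not routed.
Whichever of $c,d$ is activated first chooses $r$, and the other chooses it.
In round 2, $c$ and $d$ are clear throughout.
They choose each other, and $a$ chooses $b$ or $c$.
No arc enters $r$, so the two packets are again not routed.
For larger $n$, add nodes whose only arc goes to $r$.
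\end{proof}

\section{Loop-Detection: Not-Me.}\label{sec:notme}

All networks in this section are Not-Me networks.
An internally stable spanning tree is then an equilibrium, because the descendants of a node are not valid for it.
Also, every equilibrium is a spanning tree.
Otherwise some opaque node would have a clear out-neighbour, and that neighbour would be valid for it.

\subsection{Stabilising in Three Rounds.}

To use Settle we must first remove the rivals. This happens automatically.

\begin{lemma}[Rival Lemma]\label{lem:rival}
Whatever the order of round $t$, the tree $T_{t+1}$ has no rivals.
\end{lemma}

\begin{proof}
Suppose $u$ and $v$ are rivals in $T_{t+1}$, and that $u$ was activated before $v$ in round $t$.
Each of them chose its parent in $T_{t+1}$, so each found the other invalid.
When $v$ was activated, $u$ was clear.
Hence the path $Q$ that $u$ adopted in round $t$ contains $v$.
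This path was formed while $v$ was waiting.
By Lemma~\ref{lem:basic}(a), $v\in T_t$, and $Q$ is a simple path that starts at $u$ and ends with $\calP_t(v)$.
So $\calP_t(v)$ is non-empty and avoids $u$.
But then $v$ was valid for $u$ when $u$ was activated, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:notme}]
Use any order in round 1, and run Settle in rounds 2 and 3.
By Lemma~\ref{lem:rival}, assumption~\eqref{eq:hyp} holds in both of these rounds.
By Lemma~\ref{lem:build}, the tree $T_3$ is internally stable.

Consider the start of round 3.
Every node that $v\in T_3-\{r\}$ prefers to its parent is opaque or is a descendant of $v$.
So the best valid choice of $v$ is its parent, and (R2) does not apply.
Neither does (R1), since no node is spent.
The cutting phase is therefore empty, and $U=V$.
By Lemma~\ref{lem:build}, round 3 produces an internally stable spanning tree.
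This is an equilibrium, and it routes every packet, wherever that packet is.
\end{proof}

If the initial sink-component has no rivals, then the first round can be omitted.
For example, two rounds suffice when $G$ has no pair of opposite arcs.

\subsection{Two Rounds Are Not Enough.}

We construct a network that traps some packets in a cycle in round 1 and confines them again in round 2.
The second trap is the difficult one, since the scheduler has all of round 1 in which to dismantle it.
We hide it behind out-of-date paths.
The scheduler has some control over which paths are out of date, so we build four copies and show that one of them survives.

Preference lists are written best first.
{\em The last entry of each list is the next hop in the initial routing graph.}
There are three gadgets.

\begin{itemize}
\item {\tt Switch.}
A switch consists of two nodes.
They share a {\em base}, and each has an {\em exit}.
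The list of each node is: the other node, its exit, the base.

\item {\tt Trap.}
A trap at a node $v$ consists of four nodes, arranged in two pairs.
The list of each node is: its partner, the two nodes of the other pair, $v$.

\item {\tt Block.}
A block has seven nodes $c,u_0,u_1,x_0,x_1,z_0,z_1$.
It is attached to three outside nodes: an {\em anchor} $a$, a {\em guard} $g$, and a node $c^+$ specified below.
The lists are
\[
\begin{array}{lll}
c:\ u_0,u_1,z_0,z_1,c^+\qquad & u_0:\ x_0,a,u_1\qquad & u_1:\ x_1,a,c\\[2pt]
x_i:\ x_{1-i},c,u_0 & z_i:\ z_{1-i},a,g & (i=0,1).
\end{array}
\]
Thus $\{x_0,x_1\}$ and $\{z_0,z_1\}$ are switches.
We call $c$ the {\em head} of the block, and $c,u_0,u_1$ its {\em ports}.
\end{itemize}

For each $(i,j)\in\{0,1\}^2$, create three nodes $y_{ij},w_{ij},v_{ij}$, a trap $K_{ij}$ at $v_{ij}$, and two blocks:
\[
B_{ij}\text{ with anchor $y_{ij}$ and guard $w_{ij}$},\qquad
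B'_{ij}\text{ with anchor $w_{ij}$ and guard $v_{ij}$}.
\]
Add two nodes $q_0,q_1$ and the sink $r$.
This gives $4(3+4+14)+3=87$ nodes.

The {\em spine} is a path that visits the heads of the four blocks $B_{ij}$, then the four nodes $w_{ij}$, then the heads of the four blocks $B'_{ij}$, then the four nodes $v_{ij}$, and finally $r$.
Write $s^+$ for the successor of $s$ on the spine.
The remaining lists are as follows.
\begin{itemize}
\item The list of $w_{ij}$ is: the ports of $B_{ij}$ in any order, $q_i$, $w_{ij}^+$.
\item The list of $v_{ij}$ is: the ports of $B'_{ij}$ in any order, $r$, $v_{ij}^+$. If $v_{ij}^+=r$, then $r$ is listed only once.
\item The pair $\{q_0,q_1\}$ is a switch. Both exits are $r$, and the base is the first node of the spine that is the head of a block $B'_{ij}$.
\item For each $i$, the pair $\{y_{i0},y_{i1}\}$ is a switch. The exit of $y_{ij}$ is $v_{i,1-j}$, and the base is the first node of the spine.
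\end{itemize}
The initial routing graph is a spanning tree containing the spine.
So every node is clear throughout the control plane step of round 1.
Note that the head of each block precedes its guard on the spine.

Fix any orders for rounds 1 and 2.
Below, ``throughout a round'' refers to its control plane step.
In each switch, call the node $s$ that is activated first in round 1 {\em stale}, and the other node $s'$ {\em fresh}.
If $b$ is the base, then $s$ chooses $s'$, and its path changes from $s\calP_1(b)$ to $ss'\calP_1(b)$.
Thus {\em the path of a stale node ends with $\calP_1(b)$ throughout round 1}.
The fresh node rejects $s$, and chooses its exit provided that the exit is valid.

If it does so and the switch lies in $T_2$, then {\em both nodes repeat their choices in round 2}.
Indeed, by Lemma~\ref{lem:basic}(b), $s$ keeps its first choice $s'$.
So $\calP(s)$ always contains $s'$, and $s'$ keeps its exit.

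The next two lemmas show that a guard cannot enter its block in round 1, but can always enter it in round 2.

\begin{lemma}\label{lem:block1}
Consider a block such that, throughout round 1, $\calP(a)$ contains $c$ and $g$ and contains no node of the block other than $c$.
Then the paths of all three ports contain $g$ throughout round 1.
Furthermore, in round 1:
\begin{enumerate}[(i)]
\item the fresh nodes of both switches choose their exits;
\item $c$ chooses $z_0$ or $z_1$;
\item each $u_i$ chooses $x_i$ or $a$, and at least one of them chooses $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, $a$ is always valid for $z_0,z_1,u_0,u_1$.
The node $c$ is an ancestor of $x_0$ and $x_1$ in $T_1$, so it is valid for them when they are activated.
This gives (i), and shows that $u_i$ chooses $x_i$ or $a$.
If $x_i$ is stale, then its path always contains $u_0$ and $u_1$, so $u_i$ chooses $a$.
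This gives (iii).

The paths of $x_0$, $x_1$ and $a$ always contain $c$.
Hence so do the paths of $u_0$ and $u_1$, and $c$ rejects both.
The stale node of $\{z_0,z_1\}$ is always valid for $c$, because $\calP_1(g)$ avoids $c$.
This gives (ii).

Once the fresh node of $\{z_0,z_1\}$ has chosen $a$, its path contains $c$.
So the node that $c$ chooses is stale or still waiting, and its path ends with $\calP_1(g)$.
Thus $\calP(c)$ contains $g$ both before and after $c$ is activated.
It follows that the paths of $x_0$ and $x_1$ always contain $g$.
Since $\calP(a)$ does too, so do the paths of $u_0$ and $u_1$.
\end{proof}

\begin{lemma}\label{lem:block2}
Suppose that a block satisfies (i)--(iii), and that $\calP_2(a)$ is non-empty and avoids both $g$ and the block.
Then, in round 2, every node of the block chooses $a$ or a node of the block.
Moreover, some port is valid for $g$ throughout round 2.
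\end{lemma}

\begin{proof}
By (i)--(iii), the block lies in $T_2$, and the path in $T_2$ of each of its nodes consists of nodes of the block followed by $\calP_2(a)$.
All these paths avoid $g$.
The first assertion now follows from Lemma~\ref{lem:basic}(b).
Also, both switches repeat their choices in round 2.

Let $I$ consist of $c$ and those $u_i$ whose parent in $T_2$ is $a$.
Let $p$ be the first node of $I$ to be activated in round 2.
The port $p$ stays clear, so it suffices to show that its new path avoids $g$.

Suppose $p=u_i$.
Then $c$ is still waiting, so $\calP(x_i)$ consists of nodes of $\{x_0,x_1\}$ followed by $\calP_2(c)$.
The latter path consists of $c$, nodes of $\{z_0,z_1\}$, and $\calP_2(a)$.
Thus $\calP(x_i)$ avoids both $u_i$ and $g$, and $u_i$ chooses $x_i$.

Suppose $p=c$.
A node $u_i\notin I$ keeps its first choice $x_i$, so its path always contains $c$.
Each $u_i\in I$ is still waiting and has the path $u_i\calP_2(a)$, which avoids both $c$ and $g$.
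By (iii) there is such a node, so $c$ chooses one.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:notme}]
Choose $i$ so that $q_i$ is stale, and then $j$ so that $y_{ij}$ is stale.
Drop the subscript $ij$, and write $y'=y_{i,1-j}$.

\smallskip\noindent{\sc Round 1.}
The path of $y$ always consists of $y$, possibly $y'$, and the whole spine.
So Lemma~\ref{lem:block1} applies to $B$, and $w$ rejects all ports of $B$.
The path of $q_i$ avoids $w$, so $w$ chooses $q_i$.
Both before and after this choice, $\calP(w)$ contains $v$ and the head of $B'$, and no other node of $B'$.
So Lemma~\ref{lem:block1} applies to $B'$ as well, and $v$ chooses $r$.
The fresh node $q_{1-i}$ chooses $r$.
The fresh node $y'$ chooses its exit $v$, which is one of its ancestors in $T_1$.
Hence
\[
\calP_2(y)=y\,y'\,v\,r\qquad\text{and}\qquad \calP_2(w)=w\,q_i\,q_{1-i}\,r.
\]

Now consider the trap $K$.
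In each pair, the node activated first chooses its partner, and its path avoids the other pair throughout the round.
So every node of $K$ has a valid choice in $K$, and chooses a node of $K$.
The packets that start in $K$ are still there at the end of round 1.

\smallskip\noindent{\sc Round 2.}
The two displayed paths show that Lemma~\ref{lem:block2} applies to both $B$ and $B'$.
So $w$ chooses a port of $B$, and $v$ chooses a port of $B'$.
The nodes of $B$ choose within $B\cup\{y\}$, and those of $B'$ choose within $B'\cup\{w\}$.
The nodes $y$ and $y'$ again choose $y'$ and $v$, respectively.
Finally, all out-neighbours of the nodes of $K$ lie in $K\cup\{v\}$.
Therefore no arc of the routing graph leaves the set
\[
K\cup B\cup B'\cup\{y,y',w,v\},
\]
and the packets in $K$ are not routed.

\smallskip
The routing graph is not a spanning tree after either round, so it is not an equilibrium.
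For $n>87$, add nodes whose only arc goes to $r$.
\end{proof}

\section{Random Orders and Unverified Routes.}\label{sec:limits}

\subsection{Routing with Random Orders.}

In a random order, a routing path is very unlikely to grow by many nodes in one round.
We use a network that loses all of its routes every second round.
A distant node is then very unlikely to receive a route in time.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The schedules of Theorems~\ref{thm:notme} and~\ref{thm:any} work from every routing graph and for all positions of the packets.
Given any history, the next three orders agree with such a schedule with probability at least $((n-1)!)^{-3}$.
So the expected number of rounds is at most $3((n-1)!)^3=2^{O(n\log n)}$.

For the lower bound, let $n=2m+1$ with $m\ge2$. (For even $n$, add a node whose only arc goes to $r$.)
Take nodes $u_1,\dots,u_m$, where $u_i$ has the list $u_{i+1},r$, with indices modulo $m$.
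Add a directed path $z_m,z_{m-1},\dots,z_1,u_1$, where the nodes $z_i$ have no other arcs.
The initial routing graph is empty.
The argument is the same for both classes.

A {\em phase} is a pair of consecutive rounds that starts with every node except $r$ opaque.
Say that a sequence $(a_1,\dots,a_m)$ of distinct nodes is {\em swept} in the phase if, for some $0\le j\le m$, the nodes $a_1,\dots,a_j$ are activated in this order in the first round, and $a_{j+1},\dots,a_m$ are activated in this order in the second.
A given sequence is swept with probability at most
\[
\sum_{j=0}^m\frac1{j!\,(m-j)!}=\frac{2^m}{m!}.
\]

In the first round of a phase, a node can only choose $r$ or a spent node.
So all routing paths are correct, and verification does not change them.
Consequently every routing path that occurs in the phase, read backwards from the sink, lists nodes activated in order in the first round followed by nodes activated in order in the second.

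Suppose that neither $(z_1,\dots,z_m)$ nor any of the $m$ sequences $(u_i,u_{i-1},\dots,u_{i+1})$ is swept.
Then $z_m$ obtains no routing path, so its packet does not move.
Since $r$ is always valid, every $u_i$ is clear throughout the second round.
A routing path of $u_{i+1}$ that contained $u_i$ would run around the whole cycle, and would give a swept sequence.
So every $u_i$ chooses $u_{i+1}$ in the second round.
After verification every node except $r$ is opaque, and a new phase begins.

Thus the packet of $z_m$ is routed within $2\ell$ rounds with probability at most $\ell(m+1)2^m/m!$.
This is at most $1/2$ for some $\ell=2^{\Omega(n\log n)}$, which proves the lower bound.
\end{proof}

\subsection{Routing without Verification.}

Without verification, the nodes on a cycle do not learn at the end of the round that they are cut off.
A set of nodes that prefer one another must discover this through loop-detection.
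We nest such sets, so that each level costs one round.

\begin{proof}[Proof of Theorem~\ref{thm:nover}]
The nodes are $r$ and the binary strings of length $k$.
Each string has an arc to every other node.
It ranks the other strings by decreasing length of common prefix, with ties broken arbitrarily, and it ranks $r$ last.
Initially every string has next hop $r$.
Since $r$ is always valid, all nodes are always clear.

A {\em group of height $j$} is the set of the $2^j$ strings with a given prefix of length $k-j$.
Call a group $X$ {\em ready} if some node of $X$ lies on the routing paths of all nodes of $X$.
A node of $X$ chooses a node outside $X$ only if it lies on all these paths, and hence only if $X$ is ready.

We claim that no group of height $j\geq1$ is ready at any time before round $j$.
No such group is ready initially, which settles the case $j=1$.
Let $j\ge2$, and suppose that at some moment a node $e$ of a group $X$ of height $j$ lies on all routing paths of $X$.
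Let $Y\subset X$ be the group of height $j-1$ that does not contain $e$.
Up to and including the first moment at which $Y$ is ready, all routing paths of $Y$ lie within $Y\cup\{r\}$.
They now contain $e$, so $Y$ became ready earlier.
This happened on the activation of some $x\in Y$ and, by induction, in round $j-1$ or later.
The path that $x$ then adopted avoids $e$.
So $x$ has been activated again since then, necessarily in a later round.
This proves the claim.

A string can choose $r$ only when the group of height $k$ is ready.
Every string is activated in every round.
So no arc of the routing graph enters $r$ in the forwarding steps of rounds $1,\dots,k-1$.
\end{proof}

\section*{Appendix: Related Work and Modelling Conventions.}

Much of the theory of BGP asks for convergence under {\em every} fair schedule.
Griffin, Shepherd and Wilfong~\cite{GSW02} showed that this holds in the absence of a dispute wheel.
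Sami, Schapira and Zohar~\cite{SSZ} showed that it fails whenever there are two stable solutions, and they also studied convergence times.
Schapira, Zhu and Rexford~\cite{SZR} advocated next-hop policies, in part for their convergence behaviour.
Here, as in~\cite{LVW}, the next-hop rankings are unrestricted, and we ask for {\em some} good schedule.
The corresponding notion for games is weak acyclicity; see~\cite{ES14,FJS} for its use in routing.
What distinguishes the present model from better-response dynamics is that every node must move in every round, using paths that may be out of date.

Several of our ingredients are borrowed.
Step 4 of Settle is ordinary better-response improvement.
Computing a stable tree and then installing it from the sink outwards is a technique of~\cite{LVW}.
So is the division of the network into a connected part and a deliberately disconnected part, which is used there for empty filtering lists.
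The new steps in our upper bound are the Cutting Lemma and the Rival Lemma, which make such a division possible in spite of loop-detection, and the fact that the connected part can then be stabilised at once.
Our switch is a variant of the {\sc Disagree} gadget of~\cite{GSW02}.
The delay in Theorem~\ref{thm:nover} is a form of the path exploration in complete graphs studied by Labovitz et al.~\cite{LABJ}.

We close with two conventions.

\begin{itemize}
\item {\bf Packets on Cycles.}
In~\cite{LVW}, an adversary may move a packet that is caught in a cycle to any node of that cycle.
All of our bounds hold with or without this adversary.

\item {\bf Nodes without a Valid Choice.}
Such a node has no next hop, in keeping with the description in~\cite{LVW} of the routing graph as the set of first arcs of the routing paths.
One could instead let the node keep its old arc.
We use our convention in only two places: the lower bound of Theorem~\ref{thm:random}, and the freedom to choose the first order arbitrarily in Theorem~\ref{thm:notme}.
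Under the other convention, let round 1 of Theorem~\ref{thm:notme} activate the nodes of $T_1$ first, and then the others by increasing distance to $r$ in $G$.
Every node then has a valid choice, as it does in Settle, so the proof of the Rival Lemma applies.
Three rounds are therefore necessary and sufficient under either convention.
\end{itemize}

\end{document}
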